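# The Approximation Complexity of the Frobenius Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

The Frobenius number $g(A)$ of a set $A$ of $n$ coprime positive integers is the largest integer that is not a nonnegative integer combination of $A$. Deciding whether $g(A)\ge k$ is $\Sigma_2^{\mathsf P}$-complete. Our main theorem is that approximating $g(A)$ within a factor $O(\log n)$ is in $\mathsf{AM}\cap\mathsf{coNP}$. It is therefore not $\mathsf{NP}$-hard unless the polynomial hierarchy collapses. The proof rests on an approximate min–max theorem: the diameter of every weighted abelian Cayley digraph with $n$ generators is determined, up to a factor $O(\log n)$, by $O(\log n)$ volume obstructions. This is a discrete counterpart of the recent subspace flatness theorem. In the other direction, we prove that approximating $g(A)$ within a factor $\Omega(\log\log n)$ is $\mathsf{NP}$-hard under Karp reductions.

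## 1 Introduction

Let $A=\{a_1,\dots,a_n\}$ be a set of coprime integers with $2\le a_1<\dots<a_n$ and $n\geq 2$. We call its elements *coins*. The *Frobenius number* $g(A)$ is the largest amount that cannot be paid exactly with these coins. For instance, $g(\{6,9,20\})=43$.

Matsubara [19] showed that the decision version of computing $g(A)$ is $\Sigma_2^{\mathsf P}$-complete. He noted that neither an approximation algorithm nor an inapproximability result was known, and he raised the possibility of a fully polynomial-time approximation scheme (FPTAS). We study approximability through the problem $\mathrm{GapFrobenius}_\gamma$ of distinguishing $g(A)\le k$ from $g(A)>\gamma(n)k$.

### 1.1 Results of This Work

The main theorem (Theorem 3) states that $\mathrm{GapFrobenius}_\gamma$ is in $\mathsf{AM}\cap\mathsf{coNP}$ for some $\gamma=O(\log n)$. The factor does not depend on the sizes of the coins. In particular, every $A$ has a short, deterministically checkable proof of a lower bound on $g(A)$ that is correct up to $O(\log n)$. Exact lower bounds have no such proofs unless $\mathsf{NP}=\Sigma_2^{\mathsf P}$.

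The proof has two parts, both valid for all finite abelian groups.

- We define *obstructions*, which are homomorphisms to large tori under which all cheap coins become short. We show that the lower bounds given by obstructions of different sizes can be added, with a total loss of only one logarithm (Theorem 1).
- We construct obstructions whose sum is at least a constant multiple of the true value (Theorem 2).

The second part uses a covering inequality from a recent preprint of Wang and Xue [28]. Using the earlier published theorem of Reis and Rothvoss [23] instead gives the same conclusions with the factor $O(\log^4 n)$ (Remark 1).

We then prove that $\mathrm{GapFrobenius}_\gamma$ is $\mathsf{NP}$-hard for some $\gamma=\Omega(\log\log n)$ (Theorem 4). This excludes an FPTAS unless $\mathsf P=\mathsf{NP}$. Thus, unless $\mathsf{NP}=\mathsf{coNP}$, the factor at which $\mathsf{NP}$-hardness ends lies between the orders $\log\log n$ and $\log n$. We do not close this remaining gap.

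### 1.2 Related Work

#### 1.2.1 Exact Computation

Ramírez-Alfonsín [21] proved that computing $g(A)$ is $\mathsf{NP}$-hard under Cook reductions. Kannan [15] gave a polynomial-time algorithm for each fixed $n$. Rothvoss [24] recently gave a concise account of the completeness proof of [19]. Our hardness proof borrows the digit encoding of that proof.

#### 1.2.2 Volume Bounds for the Frobenius Number

Kannan [15] showed that $g(A)+\sum_i a_i$ is the covering radius of a simplex with respect to a lattice. Kannan and Lovász [16] asked how well covering radii are determined by volumes of projections. Reis and Rothvoss [23] obtained the factor $O(\log^3 n)$, and Letwin, Reis and Rothvoss [17] obtained $O(\log^{3/2}n)$. The optimal order $\log n$, known as the subspace flatness conjecture, was established in 2026; see [28], which also describes the independent proofs.

These theorems estimate $g(A)+\sum_i a_i$, which can exceed $g(A)$ by a factor of order $n$. This happens for $A=\{n,\dots,2n-1\}$. The term $\sum_i a_i$ is the cost of rounding a fractional payment to an integral one. Removing it is the main difficulty addressed here.

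#### 1.2.3 Covering Radius Problem

Guruswami, Micciancio and Regev [12] studied the approximation of covering radii. For linear codes, they gave a logarithmic approximation and proved $\mathsf{NP}$-hardness for every constant factor. They also proved hardness for a factor $\Omega(\log\log n)$ under a superpolynomial-time assumption. We use their Arthur–Merlin protocol, and we follow their idea of reducing from set cover with small sets.

Densest sublattices go back to Stuhler [26] and Grayson [10]. Chains of them were used to estimate Euclidean covering radii in [6, 7, 22]. Our construction differs in that the lattice itself grows as coins are selected. By way of contrast with our main theorem, the shortest vector problem in $\ell_p$ with $p>2$ is $\mathsf{NP}$-hard even for polynomial factors [13].

### 1.3 Organization

Section 2 fixes notation and states the known results that we use. Section 3 derives lower bounds from obstructions. Section 4 constructs the obstructions and proves the main theorem. Section 5 proves $\mathsf{NP}$-hardness, and Section 6 draws consequences. Section 7 lists open questions.

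## 2 Preliminaries

### 2.1 Basic Concepts and Notations

We write $\mathbb N$ for the nonnegative integers, $\log$ for the binary logarithm, and $|y|$ for the Euclidean norm.

A *coin system* consists of a nontrivial finite abelian group $G$, generators $v_1,\dots,v_n$, and positive integer costs $w_1\le\dots\le w_n$. Its *diameter* is
$$\Delta=\max_{t\in G}\ \min\Big\{\sum_i w_ix_i:\ x\in\mathbb N^n,\ \sum_i x_iv_i=t\Big\}.$$
Coin $i$ is *essential* if $v_i$ is not in the subgroup generated by $v_1,\dots,v_{i-1}$. The essential coins generate $G$. Throughout, $W_0$ denotes their total cost and $L=\log(2n)$.

A set $A$ defines the coin system with $G=\mathbb Z/a_1\mathbb Z$, $v_i=a_i \bmod a_1$ and $w_i=a_i$. For this system $\Delta=g(A)+a_1$ [2]. Since $g(A)\ge a_1-1\ge1$, we have
$$g(A)\le\Delta\le 3g(A).\tag{1}$$

### 2.2 Lattices

For a lattice $M$, we write $\det M$ for its covolume in its linear span and $M^*$ for its dual in that span. We set $\det\{0\}=1$. Any two sublattices $M,M'$ of a lattice satisfy the following relations [10, 26]:
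$$\begin{aligned}\operatorname{rank}(M\cap M')+\operatorname{rank}(M+M')&=\operatorname{rank}M+\operatorname{rank}M',\\ \det(M\cap M')\det(M+M')&\le\det M\det M'.\end{aligned}\tag{2}$$

For a convex body $K\subset\mathbb R^q$ and a full-rank lattice $\Gamma$, the covering radius $\mu(K,\Gamma)$ is the least $s$ with $sK+\Gamma=\mathbb R^q$. Let
$$R_d=\max_p\left(\frac{\det p(\Gamma)}{\operatorname{vol}_d\, p(K)}\right)^{1/d},$$
where $p$ ranges over the orthogonal projections of rank $d$ for which $p(\Gamma)$ is a lattice.

**Fact 1** (Wang and Xue [28, Theorem 1.2]). *Put $\rho_j=\max_{j\le d\le q}R_d/(d!)^{1/d}$. Then $\mu(K,\Gamma)\le\rho_1+\sum_{j=1}^q\rho_j$.*

### 2.3 Entropy

Entropy $H$ and mutual information $I$ are measured in bits. We use their standard properties [5] and the following identity.

**Fact 2** (Guo, Shamai and Verdú [11]). *Let $Y$ be a bounded random vector and let $Z$ be an independent standard Gaussian vector. For $\lambda>0$,*
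$$\frac{d}{d\lambda}I(Y;\lambda Y+Z)=\frac{\lambda}{\ln 2}\,\mathbb E\big|Y-\mathbb E[Y\mid\lambda Y+Z]\big|^2 .$$

### 2.4 Complexity Classes and Computational Problems

We use the promise versions of $\mathsf{NP}$, $\mathsf{coNP}$ and $\mathsf{AM}$ [1]. Integers are written in binary.

**Problem 1** ($\mathrm{GapFrobenius}_\gamma$).

*Instance:* A set $A$ of $n$ coins as in Section 1 and a positive integer $k$, such that either $g(A)\le k$ or $g(A)>\gamma(n)k$.

*Question:* Is $g(A)\le k$?

**Problem 2** (Label Cover).

*Input:* A bipartite multigraph $(U,V,E)$, alphabets $\Sigma_U$ and $\Sigma_V$, and a map $p_e:\Sigma_U\to\Sigma_V$ for each edge $e$.

*Output:* The *value*, which is the largest fraction of edges satisfied by a labeling of the vertices. An edge $e=(u,v)$ is satisfied if $p_e$ maps the label of $u$ to the label of $v$.

**Fact 3** (Moshkovitz and Raz [20]). *For $\varepsilon=\varepsilon(N)>0$, a 3CNF formula of size $N$ can be transformed into a Label Cover instance with $N^{1+o(1)}\operatorname{poly}(1/\varepsilon)$ edges, $|\Sigma_U|\le2^{\operatorname{poly}(1/\varepsilon)}$ and $|\Sigma_V|\le\operatorname{poly}(1/\varepsilon)$. The value is $1$ if the formula is satisfiable, and at most $\varepsilon$ otherwise. The transformation is deterministic, and it takes polynomial time when $1/\varepsilon=\operatorname{poly}(\log\log N)$.*

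## 3 Lower Bounds from Obstructions

### 3.1 Ideas of the Lower Bound

Suppose that $G$ maps onto a fine net in a torus of large volume, and that cheap coins make only short moves there. To reach a typical point, a payment must use either many expensive coins or very many cheap coins.

**Definition 1.** Let $P\ge4$ and $c>0$. An *obstruction of size $P$ and price $c$* consists of a Euclidean space $X$ of dimension $d\ge1$, a full-rank lattice $\Gamma\subset X$, and a homomorphism $\psi:G\to X/\Gamma$, with the following properties.

- **(O1)** $X$ has a basis $b_1,\dots,b_d$ such that $|b_j|\le1$ and $b_j+\Gamma\in\psi(G)$ for all $j$.
- **(O2)** $\det\Gamma\ge2^P8^d$.
- **(O3)** For each coin with $w_i<c$, the coset $\psi(v_i)$ contains a vector $y_i$ with $|y_i|\le w_i/c$.

An obstruction of size $P$ also has every size in $[4,P]$.

We give two examples, with $m\ge128$ and $X=\mathbb R$.

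- For $A=\{m,m+1\}$, take $\Gamma=128\mathbb Z$ and $\psi(t)=128t/m$. This has size $4$ and price $m(m+1)/128$, which reflects that $g(A)$ has order $m^2$.
- For $A=\{m,\dots,2m-1\}$, take $\Gamma=m\mathbb Z$ and $\psi(t)=t$. This has size $\log m-3$ and price $m$, while $\Delta<2m$.

The second example shows that one obstruction cannot prove more than $\Delta=\Omega(cP/\log n)$ in general. We will need about $\log n$ obstructions, so using only the best of them would lose $\log^2n$.

To add their contributions, we take a random target and reveal a little noisy information about it through each obstruction, in order of increasing size. The information revealed earlier is too small to spoil the next obstruction. The noise terms form a martingale, so their sum grows only like the square root of their number.

### 3.2 The Lower Bound

Let $t$ be uniform in $G$, and fix a cheapest representation $x(t)\in\mathbb N^n$ of each $t$. For $u>0$, put
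$$x^{\ge u}=(x_i(t))_{i:\,w_i\ge u},\qquad \nu(u)=\mathbb E\sum_{i:\,w_i\ge u}x_i(t).$$
The function $\nu$ is nonincreasing, and
$$\int_0^\infty\nu(u)\,du\le\Delta,\qquad H(x^{\ge u})\le1+L\,\nu(u).\tag{3}$$
The integral is the expected cost of $x(t)$. For the entropy bound, write $x^{\ge u}$ as a sorted list of coins and give each list of length $s$ the weight $\frac12(2n)^{-s}$. These weights sum to at most $1$, so Gibbs' inequality applies.

**Lemma 1.** $W_0\le(L+2)\Delta$.

*Proof.* Let $e(u)$ count the essential coins of cost at least $u$. The coins of cost less than $u$ generate a subgroup of index at least $2^{e(u)}$, and $x^{\ge u}$ determines the coset of $t$. Hence $e(u)\le1+L\nu(u)$. If $e(u)\ge1$, then $t$ lies outside this subgroup with probability at least $1/2$, so $\nu(u)\ge1/2$. Thus $e(u)\le(L+2)\nu(u)$ for every $u$. Integrating over $u$ proves the lemma. ∎

**Lemma 2.** *Consider an obstruction of size $P$, and let $Z$ be a standard Gaussian vector in $X$ independent of $t$. Then $I(t;\ \psi(t)+Z \bmod\Gamma)\ge P$.*

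*Proof.* Let $\varphi$ be the standard Gaussian density. Let $\Gamma_1\subset X$ be the preimage of $\psi(G)$, and let $\Gamma_2\subseteq\Gamma_1$ be the lattice generated by $b_1,\dots,b_d$.

In dimension one, unimodality gives $\beta\sum_{s\in\mathbb Z}\varphi(z-s\beta)\le1+\beta/\sqrt{2\pi}\le1.4$ for $0<\beta\le1$. The Gram–Schmidt vectors of $b_1,\dots,b_d$ have length at most $1$. Summing successively over the coefficients of $b_1,\dots,b_d$ therefore gives
$$\det\Gamma_2\sum_{y\in\Gamma_2}\varphi(z-y)\le1.4^d\qquad(z\in X).$$
Averaging over the cosets of $\Gamma_2$ in $\Gamma_1$ gives the same inequality for $\Gamma_1$.

It follows that the density of $\psi(t)+Z$ on $X/\Gamma$ is at most $1.4^d/\det\Gamma$. Its differential entropy is thus at least $\log\det\Gamma-d\log1.4$. Given $t$, its differential entropy is at most that of $Z$, namely $d\log\sqrt{2\pi e}$. Since $1.4\sqrt{2\pi e}<8$, the claim follows from (O2). ∎

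**Lemma 3.** *Let $Y$ be a vector determined by $t$, let $O$ be a random vector, and let $Z$ be a standard Gaussian vector independent of $(t,O)$. Suppose that $I(t;Y+Z\mid O)\ge p>0$. Then there are a random vector $O'$ and a function $\xi$ of $(O,O')$ such that*
$$I(t;O'\mid O)\le p,\qquad \mathbb E\langle Y,\xi\rangle\ge p\ln2,\qquad \mathbb E\big[e^{\langle y,\xi\rangle}\mid O\big]\le e^{|y|^2/2}\ \text{ for all }y.$$

*Proof.* Put $J(\lambda)=I(t;\lambda Y+Z\mid O)$ and $\hat Y_\lambda=\mathbb E[Y\mid O,\lambda Y+Z]$. Since $Y$ is bounded, we may apply Fact 2 conditionally on $O$ and average. This gives
$$J'(\lambda)\ln 2=\lambda\,\mathbb E|Y-\hat Y_\lambda|^2 .$$
The function $J$ is continuous and nondecreasing, and $J(0)=0$. Choose $\lambda_0\in(0,1]$ with $J(\lambda_0)=p$. By the mean value theorem, some $\lambda\in(0,\lambda_0)$ has $J'(\lambda)\ge p$.

Set $O'=\lambda Y+Z$ and $\xi=\mathbb E[Z\mid O,O']=O'-\lambda\hat Y_\lambda$. The first claim is $J(\lambda)\le p$. The second follows from
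$$\mathbb E\langle Y,\xi\rangle=\lambda\big(\mathbb E|Y|^2-\mathbb E|\hat Y_\lambda|^2\big)=J'(\lambda)\ln2 .$$
The third follows from Jensen's inequality, because $Z$ is independent of $O$. ∎

We call a family of obstructions *graded* if its sizes are distinct powers of two.

**Theorem 1.** *Every graded family with sizes $P_1<\dots<P_r$ and prices $c_1,\dots,c_r$ satisfies*
$$\sum_{j=1}^r c_jP_j\le\big(8L+7\sqrt{rL}\big)\Delta .$$

*Proof.* Let $\psi_j$ and $y_{ij}$ be the homomorphism and the vectors of the $j$-th obstruction. Put $y_{ij}=0$ when $w_i\ge c_j$. Let $Y_j=\sum_i x_i(t)y_{ij}$, and let $Z_1,\dots,Z_r$ be standard Gaussian vectors in the respective spaces, independent of each other and of $t$.

We process $j=1,\dots,r$ in order and maintain a list $O$ of observations, which is initially empty.

- If $I(t;Y_j+Z_j\mid O)\ge P_j/4$, we call $j$ *geometric*. We apply Lemma 3 with $p=P_j/4$, obtain $\xi_j$, and append the new observation to $O$.
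- Otherwise we call $j$ *discrete* and leave $O$ unchanged.

When $j$ is reached, the chain rule gives $I(t;O)\le\sum_{l<j}P_l/4\le P_j/4$.

*Discrete indices.* The point $\psi_j(t)+Z_j$ of the torus is determined by $x^{\ge c_j}$ and $Y_j+Z_j$. By Lemma 2 and (3), a discrete index satisfies
$$P_j\le I(t;O)+I(t;Y_j+Z_j\mid O)+H(x^{\ge c_j})\le \frac{P_j}2+1+L\nu(c_j).$$
Since $P_j\ge4$, we get $P_j\le4L\nu(c_j)$.

A sum of distinct powers of two is at most twice its largest term. Hence, for every $u>0$, the sum of $P_j$ over the discrete indices with $c_j\ge u$ is at most $8L\nu(u)$. Integrating over $u$ gives
$$\sum_{j\text{ discrete}}c_jP_j\le8L\Delta .$$

*Geometric indices.* For each coin $i$, put
$$S_i=\sum_{j\text{ geometric}}\Big\langle \frac{c_j}{w_i}y_{ij},\ \xi_j\Big\rangle .$$
By (O3), the vectors $c_jy_{ij}/w_i$ have length at most $1$. Applying the last inequality of Lemma 3 successively gives $\mathbb E e^{sS_i}\le e^{rs^2/2}$ for all real $s$.

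Let $S=\max(0,S_1,\dots,S_n)$. Then $e^{s\mathbb ES}\le(n+1)e^{rs^2/2}$ for $s>0$. Optimizing $s$ gives $\mathbb ES\le\sqrt{2r\ln(n+1)}\le\sqrt{2rL\ln2}$. Therefore
$$\frac{\ln2}{4}\sum_{j\text{ geometric}}c_jP_j\le\sum_{j\text{ geometric}}c_j\,\mathbb E\langle Y_j,\xi_j\rangle=\mathbb E\sum_iw_ix_i(t)S_i\le\Delta\sqrt{2rL\ln2}.$$
Since $4\sqrt{2/\ln2}<7$, adding the two estimates proves the theorem. ∎

## 4 Membership of $\mathrm{GapFrobenius}$ in $\mathsf{AM}\cap\mathsf{coNP}$

### 4.1 Main Ideas of Our Construction

We try to buy a cheap supply of coins that forces the diameter to be small. A supply defines a lattice of characters, and there are two possibilities.

- If this lattice has no dense sublattice, then the diameter is at most a constant times the cost of the supply. Coins that were not bought do not occur in the lattice, so we never pay for rounding them.
- Otherwise, the densest sublattice gives an obstruction. We buy one more batch of coins, at about the price of this obstruction, and a potential decreases by at least $1$.

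The potential is also the size of the obstruction. Hence the total cost is controlled by the sum in Theorem 1.

### 4.2 Stable Supplies

A *supply* is a list $(i_1,\ell_1),\dots,(i_q,\ell_q)$, where the $\ell_j$ are positive integers and $v_{i_1},\dots,v_{i_q}$ generate $G$. A coin may be listed more than once. The *cost* of the supply is $W=\sum_jw_{i_j}\ell_j$. Its lattice is
$$\Lambda=\big\{u\in\mathbb R^q:\ \text{some }\chi\in\operatorname{Hom}(G,\mathbb R/\mathbb Z)\text{ has }\chi(v_{i_j})=u_j/\ell_j \bmod 1\text{ for all }j\big\}.$$
The character $\chi=\chi_u$ is determined by $u$ and depends additively on $u$. The lattice $\Lambda$ contains $\bigoplus_j\ell_j\mathbb Z$, and characters separate the points of $G$. Consequently,
$$\Lambda^*=\Big\{(x_j/\ell_j)_j:\ x\in\mathbb Z^q,\ \sum_jx_jv_{i_j}=0\Big\}.\tag{4}$$

For a lattice $M$, put
$$f(M)=-\log\det M-7\operatorname{rank}M .$$
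A *core* of the supply is a sublattice $M\subseteq\Lambda$ that maximizes $f$ and has the least rank among the maximizers. A core exists because only finitely many sublattices have determinant at most $1$. The *potential* of the supply is $P=f(M)+4\operatorname{rank}M$.

The supply is *stable* if its core is $\{0\}$. In that case every sublattice of rank $d$ has determinant at least $2^{-7d}$. An unstable supply has $P\ge4$.

**Lemma 4.** *If there is a stable supply of cost $W$, then $\Delta\le1100\,W$.*

*Proof.* Put $\kappa_j=w_{i_j}\ell_j$ and $K=\{u\in\mathbb R^q: u\ge0,\ \sum_j\kappa_ju_j\le1\}$. Let $\mu=\mu(K,\Lambda^*)$.

Given $t\in G$, choose $x\in\mathbb Z^q$ with $\sum_jx_jv_{i_j}=t$. Translate the point $(x_j/\ell_j)_j$ into $\mu K$ by a vector of $\Lambda^*$. By (4), this yields a nonnegative integral representation of $t$ of cost at most $\mu$. Hence $\Delta\le\mu$.

Let $p$ be a projection as in the definition of $R_d$, with image $X$. The lattice $p(\Lambda^*)$ is dual to $\Lambda\cap X$, so $\det p(\Lambda^*)\le2^{7d}$.

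Let $e_1,\dots,e_q$ be the unit vectors. For a $d$-subset $T$ of $\{1,\dots,q\}$, let $D_T$ be the volume of the parallelepiped spanned by the vectors $p(e_j)$ with $j\in T$. The Cauchy–Binet formula gives $\sum_TD_T^2=1$. Since $K$ contains $0$ and all $e_j/\kappa_j$, we have $D_T\le d!\operatorname{vol}_d p(K)\prod_{j\in T}\kappa_j$. Therefore
$$\frac{R_d}{(d!)^{1/d}}\le2^7\beta_d,\qquad\text{where}\quad\beta_d=\Big(\sum_{|T|=d}\ \prod_{j\in T}\kappa_j^2\Big)^{1/(2d)}.\tag{5}$$

If $\beta_d\ge s>0$, then $e^{2d}\le(e\beta_d/s)^{2d}\le\prod_j(1+e^2\kappa_j^2/s^2)$. So the largest $d$ with $\beta_d\ge s$ is at most $\frac12\sum_j\ln(1+e^2\kappa_j^2/s^2)$. Using $\int_0^\infty\ln(1+a^2/s^2)\,ds=\pi a$, we obtain
$$\sum_{l=1}^q\max_{d\ge l}\beta_d\le\frac12\sum_j\int_0^\infty\ln\Big(1+\frac{e^2\kappa_j^2}{s^2}\Big)ds=\frac{\pi e}{2}W .$$
Fact 1 now gives $\mu\le2^7\pi e\,W<1100\,W$. ∎

### 4.3 Construction of the Obstructions

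Consider an unstable supply with core $M$ of rank $d$ and potential $P$. Let $X$ be the span of $M$, and let $\Gamma=M^*$. For $t\in G$, the map $u\mapsto\chi_u(t)$ is a homomorphism $M\to\mathbb R/\mathbb Z$. Thus
$$\psi(t)=\{y\in X:\ \langle y,u\rangle=\chi_u(t)\bmod1\ \text{ for all }u\in M\}$$
is a coset of $\Gamma$, and $\psi:G\to X/\Gamma$ is a homomorphism.

Let $b_j$ be the orthogonal projection of $e_j/\ell_j$ onto $X$. Then
$$b_j\in\psi(v_{i_j}),\qquad|b_j|\le1/\ell_j .\tag{6}$$
These vectors span $X$, so (O1) holds. Moreover, $\det\Gamma=2^{f(M)+7d}=2^P8^d$, so (O2) holds.

**Lemma 5.** *For every unstable supply of potential $P$, there is a positive integer $c$ with the following properties.*

1. *The triple $(X,\Gamma,\psi)$ is an obstruction of size $P$ and price $c$.*
2. *One can append a pair $(i,\ell)$ with $w_i\ell\le5c$ so that the new potential is at most $P-1$.*

*Proof.* Let $y_i$ be a shortest vector in $\psi(v_i)$. Some $y_i$ is nonzero, since otherwise $\psi=0$ and (O1) would give $\det\Gamma\le1$. Put
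$$c^*=\min_{i:\,y_i\ne0}\max\Big(w_i,\frac{w_i}{|y_i|}\Big),\qquad c=\lfloor c^*\rfloor .$$
If $w_i<c$, then $|y_i|\le w_i/c$. This proves the first claim.

Let $i$ attain the minimum, and put $\ell=\lceil4c/w_i\rceil$. Since $c\ge w_i$ and $c\ge c^*/2$, we have $w_i\ell\le5c$ and $\ell|y_i|\ge2$.

Let $\Lambda'\subset\mathbb R^{q+1}$ be the lattice after appending $(i,\ell)$. Let $M'$ be a core of the new supply, and let $P'$ be the new potential. Deleting the last coordinate gives a surjection $p:\Lambda'\to\Lambda$ with kernel $\mathbb Z\ell e_{q+1}$.

We first show that $p(M')\subseteq M$. Every sublattice $N\subseteq\Lambda'$ containing the kernel satisfies $f(N)=f(p(N))-\log\ell-7$. Hence $M^+=p^{-1}(M)$ maximizes $f$ among these sublattices. By (2),
$$f(M'\cap M^+)\ge f(M')+f(M^+)-f(M'+M^+)\ge f(M').$$
Since $M'$ is a core, $M'\cap M^+$ has the same rank and determinant as $M'$. Therefore $M'\subseteq M^+$.

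Put $N=p(M')\subseteq M$, so that $f(N)\le f(M)$. If $p$ is not injective on $M'$, then $\det M'\ge\ell\det N$ and $\operatorname{rank}M'=\operatorname{rank}N+1\le d+1$. Thus
$$P'\le f(M)-7+4(d+1)=P-3.$$

If $p$ is injective on $M'$, then $\operatorname{rank}M'=\operatorname{rank}N$ and $\det M'\ge\det N$. There are three cases.

- If $\operatorname{rank}N<d$, then $P'\le P-4$.
- If $\operatorname{rank}N=d$ and $N\ne M$, then $\det N\ge2\det M$, so $P'\le P-1$.
- If $N=M$, then $M'=\{(u,\ell\langle y,u\rangle):u\in M\}$ for some $y\in X$. The definition of $\Lambda'$ gives $y\in\psi(v_i)$, and hence $|y|\ge|y_i|$. Thus $\det M'=\sqrt{1+\ell^2|y|^2}\,\det M\ge2\det M$, so $P'\le P-1$. ∎

**Theorem 2.** *Every coin system has a graded family of $r=O(L)$ obstructions, possibly empty, such that*
$$\frac{\Delta}{11000}\ \le\ W_0+\sum_{j=1}^rc_jP_j\ \le\ O(L)\,\Delta .$$

*Proof.* Put $c_0=\Delta/(4400n)$. Start with the supply consisting of $(i,1)$ for each essential coin, together with $(i,\lceil c_0/w_i\rceil)$ for each coin with $w_i<c_0$. Its cost is at most $W_0+2nc_0=W_0+\Delta/2200$.

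Suppose that this supply is unstable, with potential $P$. By (6), its triple $(X,\Gamma,\psi)$ is an obstruction of price $c_0$. Round its size down to a power of two and apply Theorem 1 with $r=1$. This gives $c_0P/2\le15L\Delta$, so $P=O(nL)$.

Now apply Lemma 5 until the supply is stable. There are $O(nL)$ steps. For each integer $s\ge2$, at most $2^s$ steps start with a potential in $[2^s,2^{s+1})$. If there is such a step, keep the obstruction with the largest price among these steps, and assign it the size $2^s$.

We obtain a graded family with $r=O(L)$. The appended pairs cost at most $5\sum_jc_jP_j$ in total. By Lemma 4,
$$\Delta\le1100\Big(W_0+\frac{\Delta}{2200}+5\sum_jc_jP_j\Big).$$
This gives the first inequality. The second follows from Lemma 1 and Theorem 1. ∎

**Remark 1.** Fact 1 is used only in Lemma 4. Reis and Rothvoss [23] proved that $\mu(K,\Gamma)\le O(\log^3(2q))\max_dR_d$. Since $\beta_d^d\le W^d/d!$, inequality (5) gives $R_d\le2^7W$. Hence their theorem gives Lemma 4 with $O(\log^3(2q))$ in place of $1100$.

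In the proof of Theorem 2, now take $c_0=\Delta/(Cn^2)$ for a large constant $C$. Then $q=O(Cn^2L)$, and the term $2nc_0$ can still be absorbed. Thus Theorems 3, 5 and 6 below hold with $\log^4n$ in place of $\log n$ independently of [28].

### 4.4 A Main Theorem

**Theorem 3.** *There is a constant $C$ such that the following hold.*

1. *There is a deterministic polynomial-time verifier that, given $A$ and a certificate, either rejects or outputs a number $\lambda\le g(A)$. Every $A$ has a certificate of polynomial length for which $\lambda\ge g(A)/(C\log n)$.*
2. *$\mathrm{GapFrobenius}_{C\log n}$ is in $\mathsf{AM}\cap\mathsf{coNP}$.*

*Proof.* Put $m=a_1$. A certificate is a graded family of obstructions for the coin system of $A$. Each obstruction is written in coordinates in which $\Gamma=\mathbb Z^d$. It consists of:

- its size in unary and its integer price in binary;
- a rational positive definite Gram matrix;
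- a vector $h\in\mathbb Z^d$, which defines $\psi(t)=th/m+\mathbb Z^d$;
- the vectors $y_i$ and $b_j$, together with elements $t_j\in G$ such that $b_j\in\psi(t_j)$.

After squaring, (O1)–(O3) can be checked by exact rational arithmetic. The verifier computes $W_0$ by Euclid's algorithm and outputs
$$\lambda=\frac{W_0+\sum_jc_jP_j}{42(\lceil L\rceil+r)} .$$
By Lemma 1 and Theorem 1, the numerator is at most $(9L+2+7\sqrt{rL})\Delta\le14(L+r)\Delta$, where we use $L\ge2$. Hence $\lambda\le\Delta/3\le g(A)$ by (1). The family from Theorem 2 gives $\lambda=\Omega(g(A)/\log n)$.

We check that this family has polynomial length. Each core $M$ lies in $m^{-1}\mathbb Z^q$, where $q=O(nL)$, and $\det M\le1$. The lengths of an LLL-reduced basis $u_1,\dots,u_d$ of $M$ have product at most $2^{d^2}$. Each is at least $1/m$, so each is at most $2^{d^2}m^d$.

Use the dual basis as coordinates for $\Gamma$. Its Gram matrix is the inverse of that of $u_1,\dots,u_d$. Each vector $y$ among the $b_j$ and $y_i$ has length at most $1$. Its coordinates $\langle y,u_l\rangle$ are therefore multiples of $1/m$ bounded by $|u_l|$. The entries of $h$ can be reduced modulo $m$. The sizes are $O(nL)$, and Theorem 1 bounds the prices by $4L\Delta\le4La_1a_n$. This proves the first statement.

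For membership in $\mathsf{coNP}$, accept a certificate when $\lambda>k$. No certificate is accepted if $g(A)\le k$, and one is accepted if $g(A)>Ck\log n$.

For membership in $\mathsf{AM}$, we use the protocol of [12]. Arthur sends a uniform $t\in G$, and Merlin must return a representation of cost at most $3k$. If $g(A)\le k$, Merlin always succeeds by (1). Suppose that the set $T$ of targets on which he can succeed contains more than half of $G$. Then $T+T=G$, so $g(A)\le\Delta\le6k$. Taking $C\ge6$, he succeeds on a no instance with probability at most $1/2$. Parallel repetition reduces this error. ∎

## 5 The $\mathsf{NP}$-Hardness of $\mathrm{GapFrobenius}$ under Karp Reductions

### 5.1 Ideas of the Reduction

We assign one digit to each element of a set cover instance. A coin chooses a set and writes arbitrary digits at its elements. A small cover then produces every digit string with few coins.

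Conversely, an uncovered position can acquire the largest digit only through a large carry, and large carries are rare. The number of coins is exponential in the size of the sets. We therefore first need hard instances with sets of sublogarithmic size.

### 5.2 Set Cover with Small Sets

The following lemma combines degree reduction by expanders, as in [20], with the gadget of Lund and Yannakakis [18]. For sets of constant size, see Trevisan [27].

**Lemma 6.** *Let $N$ be sufficiently large, and put $h=\lfloor\frac1{10}\log\log N\rfloor$. From a 3CNF formula of size $N$, one can compute in polynomial time a positive integer $\kappa$ and a set system whose sets have at most $2^{9h}$ elements, with the following properties. If the formula is satisfiable, then $\kappa$ sets cover the universe. Otherwise, there is no cover with at most $h\kappa$ sets.*

*Proof.* Apply Fact 3 with $\varepsilon=1/(200h^2)$, and delete isolated vertices.

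*Degree reduction.* We use explicit expander multigraphs of one fixed degree, whose nontrivial normalized eigenvalues have absolute value at most $1/2$. They exist on any number of vertices [14].

For each $u\in U$, place an expander on the set $E_u$ of edges at $u$. Replace $u$ by one new vertex for each walk with $D_1$ vertices in this expander. The new vertex receives a copy of each edge on its walk, with multiplicity. Every original edge is copied equally often.

By the Chernoff bound for expander walks [9], we can choose $D_1=\operatorname{poly}(h)$ with the following property. For every function $E_u\to\{0,1\}$, its mean on a walk exceeds its mean on $E_u$ by more than $\varepsilon$ for at most an $\varepsilon/|\Sigma_U|$ fraction of the walks. Fix the labels on $V$, and take a union bound over the labels of $u$. This shows that the value increases by at most $2\varepsilon$.

Next, treat each $v\in V$ in the same way, but replace walks by neighborhoods in the $s$-th power of an expander on $E_v$. By Chebyshev's inequality, the exceptional fraction is at most $4^{-s}/\varepsilon^2$. This is at most $\varepsilon/|\Sigma_V|$ for a power of degree $D_2=\operatorname{poly}(h)$. Every edge is copied $D_2$ times.

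We keep the notation $(U,V,E)$ for the resulting instance. It has left degree $D_1D_2$ and right degree $D_2$. Its value is $1$ in the satisfiable case and at most $5\varepsilon$ otherwise. Its size has grown by a factor $2^{\operatorname{poly}(h)}=N^{o(1)}$.

*The set system.* Choose $\Omega\subseteq\{0,1\}^{\Sigma_V}$ such that every assignment to at most $8h$ coordinates extends to a point of $\Omega$. Some point always extends a $2^{-8h}$ fraction of the remaining assignments. Thus a greedy search finds such a set with $|\Omega|\le2^{8h}\operatorname{poly}(h)$ in time $2^{\operatorname{poly}(h)}$.

The universe consists of the triples $(e,e',\omega)$, where $e$ and $e'$ have the same right endpoint and $\omega\in\Omega$. For $u\in U$ and $a\in\Sigma_U$, the set $S_{u,a}$ contains this triple in either of two cases:

- $u$ is the left endpoint of $e$ and $\omega(p_e(a))=1$;
- $u$ is the left endpoint of $e'$ and $\omega(p_{e'}(a))=0$.

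Each set has at most $2D_1D_2^2|\Omega|\le2^{9h}$ elements. Put $\kappa=|U|$. A labeling that satisfies every edge gives a cover with $\kappa$ sets.

*Soundness.* Consider a cover with at most $h\kappa$ sets. Let $T_u$ be the set of labels $a$ for which $S_{u,a}$ is used. Choose a uniform pair $(e,e')$ with a common right endpoint. Its left endpoints $u$ and $u'$ are each uniform in $U$. With probability at least $1/2$, both $|T_u|$ and $|T_{u'}|$ are at most $4h$.

In that case, $p_e(T_u)$ and $p_{e'}(T_{u'})$ intersect. Otherwise some $\omega\in\Omega$ is $0$ on the first set and $1$ on the second, and $(e,e',\omega)$ is uncovered.

Label each $u$ by a uniform element of $T_u$. Independently, label each $v$ by $p_{e'}(a')$, where $e'=(u',v)$ is a uniform edge at $v$ and $a'$ is uniform in $T_{u'}$. Use arbitrary labels when a list is empty. The expected fraction of satisfied edges is at least $1/(32h^2)>5\varepsilon$. Hence the formula is satisfiable. ∎

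### 5.3 The Hardness Theorem

**Theorem 4.** *For some constant $c>0$, $\mathrm{GapFrobenius}_\gamma$ with $\gamma(n)=\max(1,c\log\log n)$ is $\mathsf{NP}$-hard under Karp reductions.*

*Proof.* Take the set system of Lemma 6, with universe $\{0,\dots,p-1\}$. We may assume that $h\ge4$. If some element lies in no set, the formula is unsatisfiable, and we output the no instance $(\{3,4\},1)$.

Otherwise, put $B=2^{9h}$, $b=B+1$, $m=b^p$ and $k=\kappa m$. Let $A$ consist of all integers
$$m+\sum_{u\in S}d_ub^u\qquad(0\le d_u\le B),$$
where $S$ ranges over the sets. The coins are coprime because $m,m+1\in A$. Since $B\le(\log N)^{0.9}$, each set gives at most $b^B=N^{o(1)}$ coins. The construction therefore takes polynomial time, and $h=\Omega(\log\log n)$.

Suppose that $\kappa$ sets cover the universe. Assign each element to one of these sets containing it. Then every integer in $[\kappa m,(\kappa+1)m)$ is a sum of $\kappa$ coins, one for each set. Since $m\in A$, we obtain $g(A)<k$.

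Conversely, suppose that $g(A)\le hk/4$. Then $(\lfloor h\kappa/4\rfloor+2)m-1$ is a sum of $s\le h\kappa/4+1$ coins. For each of these coins, fix a set that produces it.

In the base-$b$ addition of the coins, let $\sigma_u$ be the sum of the digits at position $u$, and let $r_u$ be the carry into that position. The lowest $p$ digits of the result all equal $B$. Thus $r_0=0$ and
$$\sigma_u+r_u=B+b\,r_{u+1}\qquad(0\le u<p).$$
Summing gives $B\sum_ur_u\le\sum_{u<p}\sigma_u\le sB^2$, so $\sum_ur_u\le sB$.

An element $u$ outside the $s$ chosen sets has $\sigma_u=0$, and hence $r_u\ge B$. There are at most $s$ such elements. Adding one set for each gives a cover with at most $2s\le h\kappa$ sets. By Lemma 6, the formula is satisfiable.

The reduction therefore has gap $h/4=\Omega(\log\log n)$. ∎

## 6 Consequences for the Original Version of the Frobenius Problem

A *$\gamma$-approximation* of $g(A)$ is a number in $[g(A),\gamma g(A)]$.

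**Theorem 5.** *There are constants $c,C'>0$ such that the following hold.*

1. *Unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm computes a $\max(1,c\log\log n)$-approximation of $g(A)$. In particular, there is no FPTAS.*
2. *If computing a $(C'\log n)$-approximation of $g(A)$ is $\mathsf{NP}$-hard under Cook reductions, then the polynomial hierarchy collapses.*

*Proof.* The first statement follows from Theorem 4.

For the second, let $C'=6C$. Consider a reduction that decides satisfiability with every valid approximation oracle. To prove unsatisfiability, Merlin sends a rejecting run of the reduction, with equal answers to equal queries. For each query $A$ with answer $6k$, he supplies a certificate with $\lambda\ge k/(C\log n)$. He also performs the Arthur–Merlin protocol of Theorem 3 for $(A,k)$.

An honest Merlin takes $k=g(A)$. Conversely, passing the tests with probability greater than $1/2$ implies $g(A)\le6k\le C'g(A)\log n$ for every query. The run is then valid. Hence $\mathsf{coNP}\subseteq\mathsf{AM}$, and the polynomial hierarchy collapses [3]. ∎

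The min–max theorem also limits what can be gained by allowing change to be given. Define $\Delta^\pm$ like $\Delta$, but with $x\in\mathbb Z^n$ and cost $\sum_iw_i|x_i|$.

**Theorem 6.** *Every coin system satisfies $\Delta^\pm\le\Delta\le O(\log(2n))\,\Delta^\pm$.*

*Proof.* The first inequality is immediate. The number $\Delta^\pm$ is the diameter of the coin system with generators $v_1,-v_1,\dots,v_n,-v_n$. This system has the same $W_0$. Every obstruction of the original system remains an obstruction, using $-y_i$ for $-v_i$. Apply Theorem 2 to the original system, and apply Lemma 1 and Theorem 1 to the enlarged one. ∎

## 7 Conclusions and Future Work

We proved that approximating the Frobenius number is $\mathsf{NP}$-hard for a factor $\Omega(\log\log n)$ and is in $\mathsf{AM}\cap\mathsf{coNP}$ for a factor $O(\log n)$. The second result comes from a description of the diameter of a weighted abelian Cayley digraph by volume obstructions.

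The second example of Section 3.1 shows that the logarithm in Theorem 1 cannot be removed. A smaller factor would require certificates that account more precisely for how much information one coin carries. Two questions remain open here.

**Question 1.** Is $\mathrm{GapFrobenius}_\gamma$ in $\mathsf{coAM}$ for some $\gamma=O(\log\log n)$?

**Question 2.** Is $\mathrm{GapFrobenius}_\gamma$ in $\mathsf{NP}$ for some $\gamma=O(\log n)$? By Lemma 4, it would suffice to have short certificates for the stability of the supplies constructed in Theorem 2.

Further open problems on the Frobenius number are collected in [25]. For background on the geometry of numbers and on set cover hardness, see [4] and [8], respectively.
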